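\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[scale=.8]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

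\title[Markov developments of L\'evy processes]{Markov developments of L\'evy processes\\ on manifolds with a connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mijatovi\'c and Mramor defined L\'evy processes on a manifold with a connection as developments of holonomy-invariant Euclidean L\'evy processes, and characterized them by their generators. We extend the characterization, up to the lifetime of the frame, to every driving L\'evy process whose generator descends to the manifold. Neither invariance nor the Markov property is assumed. The resulting processes belong to their class if the connection is metric, and the connection must be metric if the driver has more than logarithmic activity in every direction. A compact flat Lorentzian example shows that the logarithm is sharp.

We also prove a converse that uses only one initial frame. If the driver has unbounded variation in every direction and one of its developments is Feller, then the connection is metric and that development has a holonomy-invariant driver. When the Gaussian part is non-degenerate, the bare Markov property suffices.
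\end{abstract}

\maketitle

\section{Introduction}

A path in $\R^d$ can be developed onto a manifold $M$ with a connection by reading its increments in a frame that is transported in parallel. Applied to Brownian motion, this is the Eells--Elworthy--Malliavin construction (see \cite{Hsu}). Applebaum \cite{App} applied it to a L\'evy process $Y$. The moving frame $U$ is then a Markov process, but its base point $X$ need not be. It is Markov if the law of $Y$ is rotation invariant \cite{AE} or, more generally, invariant under the holonomy group. The latter was shown by Mohari \cite{Moh} for Riemannian manifolds and by Mijatovi\'c and Mramor \cite{MM} for all complete connections.

In \cite{MM}, the developments of holonomy-invariant drivers are called L\'evy processes on $M$. The main theorem there, \cite[Thm.~2.14]{MM}, says that a Markov process with the generator of such a development is itself one, on an extended probability space. Since the holonomy bundle cannot be reduced further, this class is described as the largest possible \cite[Rem.~2.10(i)]{MM}. That observation leaves open whether a driver which is not invariant can produce a Markov process outside the class.

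We make three contributions. \textbf{(I)}~We remove the invariance and Markov hypotheses from the characterization (Theorem~\ref{thm:char}). We require only that the formula for the generator define an operator on $M$. \textbf{(II)}~We determine when this can enlarge the class (Theorem~\ref{thm:log}). For a metric connection it cannot. For a non-metric connection, some coordinate of $Y$ must have no Gaussian part and make jumps larger than $\eps$ at rate $O(\log(1/\eps))$. At this rate there are Markov developments with no invariant driver. \textbf{(III)}~We show that the Markov property of a single development, in its own filtration, already places it in the class of \cite{MM} (Theorem~\ref{thm:one}). This holds if $Y$ has a non-degenerate Gaussian part. It also holds if $Y$ has unbounded variation in every direction and the transition function is continuous, and neither of these two conditions can be omitted.

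The proof of (I) relies on the horizontal lift of \cite{MM}, which extends that of Pontier and Estrade \cite{PE}; see also \cite{Oka}. As in \cite{MM}, we randomize the choice of geodesics by the method of \c{C}inlar and Jacod \cite{CJ}. Without invariance this choice depends on the frame, so the jumps and the lift have to be constructed together.

Result (III) says that Dynkin's sufficient condition for a function of a Markov process to be Markov \cite[Thm.~10.13]{Dyn} is necessary here, although it is not necessary in general \cite{RP}. The difficulty is that $X$ does not determine $U$: a jump around a geodesic loop changes the frame without being seen. We first show that the local behaviour of the path confines this hidden change to a compact group. We then steer the frame by tilting the small increments, as in support theorems for jump processes (cf.\ \cite{Sim}). The tilt must depend on $X$ alone and must not favour hidden jumps, and a convexity argument provides one. The compactness statements in (II) and (III) can be seen as local versions of Billingsley's theorem on the symmetry group of a non-degenerate law \cite{Bil}.

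Section~\ref{sec:results} states the results, Section~\ref{sec:examples} gives the examples showing sharpness, and Section~\ref{sec:proofs} contains the proofs. Two auxiliary lemmas are proved in Appendix~\ref{app}. Results of \cite{MM} are numbered as in its arXiv version.

\section{Characterization of Markov developments}\label{sec:results}

As in \cite{MM}, let $M$ be a connected smooth $d$-dimensional manifold with a geodesically complete linear connection. Let $\pi\colon F(M)\to M$ be the frame bundle, a frame $v$ being an isomorphism $\R^d\to T_{\pi v}M$. Fix a holonomy bundle $P\subseteq F(M)$, with holonomy group $G\subseteq\GL(d)$. The connection is \emph{metric} if it preserves some Riemannian metric (torsion is allowed), or equivalently if $G$ is relatively compact. Let $H_z$, $z\in\R^d$, be the fundamental horizontal vector fields, and let $H_1,\dots,H_d$ be those of the standard basis. Put
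\[
e_v(z):=\Exp_{\pi v}(vz)=\pi\big(\exp(H_z)(v)\big).
\]

\subsection{Developments and their generators}

Let $Y$ be a L\'evy process on $\R^d$ with generating triplet $(a,\nu,b)$. The Marcus SDE
\begin{equation}\label{eq:sde}
\dd U_t=H_i(U_{t-})\diamond\dd Y^i_t
\end{equation}
means that, for every smooth $F$ and with summation over repeated indices,
\begin{align*}
F(U_t)=F(U_0)&+\int_0^tH_iF(U_{s-})\,\dd Y^i_s+\frac12\int_0^tH_iH_jF(U_{s-})\,\dd[Y^i,Y^j]^c_s\\
&+\sum_{s\le t}\Big(F\big(\exp(H_{\Delta Y_s})(U_{s-})\big)-F(U_{s-})-H_{\Delta Y_s}F(U_{s-})\Big).
\end{align*}
It has a unique solution in $F(M)$ up to a predictable explosion time $\zeta$. The solution is strong Markov, and it stays in $P$ if $U_0\in P$ (see \cite{KPP} and \cite[Sec.~2]{MM}). We call $X=\pi(U)$ the \emph{development} of $Y$ from $U_0$, and write $\PP_v$, $\E_v$ when $U_0=v$. From time $\zeta$ on, $U$ and $X$ sit at a cemetery point, where all functions vanish. For $g\in\GL(d)$,
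\begin{equation}\label{eq:equiv}
\text{if $U$ is driven by $Y$, then $Ug^{-1}$ is driven by $gY$.}
\end{equation}
In particular, we are free to change linear coordinates in $\R^d$.

Following \cite{MM}, a \emph{L\'evy process on $M$} is a development, from a frame in $P$, of a L\'evy process whose law is $G$-invariant. We allow the driver to be defined on an extension of the probability space.

Let $\mathscr L_U$ be the generator of $U$. For $f\in C_c^\infty(M)$ and $f_v:=f\circ e_v$, the value of $\mathscr L_U(f\circ\pi)$ at $v$ is
\begin{equation}\label{eq:gen}
L_vf:=\ip{b}{\nabla f_v(0)}+\tfrac12a^{ij}\partial_i\partial_jf_v(0)+\int\big(f_v(z)-f_v(0)-\ind_{\{|z|<1\}}\ip{z}{\nabla f_v(0)}\big)\,\nu(\dd z).
\end{equation}
It is continuous in $v\in F(M)$.

\begin{defn}
The process $Y$ is \emph{projectable} if, for $v\in P$, the functional $L_v$ depends only on $\pi v$. We then put $Lf(\pi v):=L_vf$.
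\end{defn}

Every $G$-invariant $Y$ is projectable, and $L$ is then the generator considered in \cite{MM}. Fix relatively compact open sets $M_n\uparrow M$.

\begin{defn}
Let $X$ be $(\mathcal H_t)$-adapted and c\`adl\`ag in $M$ before its lifetime $\tau$, and put $\tau_n:=n\wedge\inf\{t:X_t\notin M_n\}$. We say that $X$ \emph{solves the martingale problem for $L$} if $\tau_n<\tau$ and
$f(X_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}Lf(X_s)\,\dd s$
is a martingale, for all $n$ and all $f\in C_c^\infty(M)$.
\end{defn}

Two conditions are used to compare lifetimes. The first says that the frame explodes only together with its base point:
\begin{equation}\label{eq:E}
\text{for all $v\in P$, $\PP_v$-a.s.\ on $\{\zeta<\infty\}$, the set $\{X_t:t<\zeta\}$ is not relatively compact.}
\end{equation}
The second concerns only the L\'evy measure:
\begin{equation}\label{eq:T}
\sup_{g\in G}\nu\{z:|gz|>\eps\}<\infty\quad\text{for every }\eps>0.
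\end{equation}
Condition \eqref{eq:T} holds if the connection is metric, and also if $\nu$ is the sum of a $G$-invariant L\'evy measure and a finite measure.

\begin{thm}\label{thm:char}
Let $(a,\nu,b)$ be the triplet of a projectable L\'evy process. Let $X$ solve the martingale problem for $L$, and let $U_0\in P$ be an $\mathcal H_0$-measurable frame above $X_0$. There is an extension of the filtered probability space, preserving martingales, which carries a L\'evy process $Y$ of the extended filtration with triplet $(a,\nu,b)$, such that the solution of \eqref{eq:sde} satisfies
\[
\zeta\le\tau\qquad\text{and}\qquad X_t=\pi(U_t)\quad\text{for }t<\zeta.
\]
Moreover, \eqref{eq:T} implies \eqref{eq:E}, and \eqref{eq:E} implies $\zeta=\tau$.
\end{thm}

For invariant triplets \eqref{eq:T} holds, so we recover the representation in \cite[Thm.~2.14]{MM} on the whole lifetime. Unlike invariance, the new hypotheses are also necessary.

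\begin{cor}\label{cor:iff}
Let $Y$ be any L\'evy process. The law of its development from $v\in P$ depends only on $\pi v$ if and only if $Y$ is projectable and \eqref{eq:E} holds. In that case the martingale problem for $L$ is well posed, and its solutions are the developments of $Y$, which are strong Markov.
\end{cor}

\begin{remark}
We do not know whether projectability implies \eqref{eq:E} when \eqref{eq:T} fails. This concerns only non-metric connections with infinite $\nu$, and it does not affect the two theorems below.
\end{remark}

\subsection{Existence of an invariant driver}

\begin{thm}\label{thm:log}
Let $Y$ be projectable.
\begin{enumerate}[\upshape(i)]
\item If the connection is metric, then some $G$-invariant L\'evy process has the same operator $L$. Every solution of the martingale problem for $L$, and every development of $Y$ from a frame in $P$, is a L\'evy process on $M$.
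\item If the connection is not metric, then there is $\xi\in\R^d\setminus\{0\}$ such that
\begin{equation}\label{eq:log}
a\xi=0\qquad\text{and}\qquad\nu\{z:|\ip{\xi}{z}|>\eps\}=O\big(\log(1/\eps)\big)\quad\text{as }\eps\downarrow0.
\end{equation}
\end{enumerate}
\end{thm}

Section~\ref{sec:sol} shows that (i) fails for general connections, and that $O$ cannot be replaced by $o$ in \eqref{eq:log}.

\subsection{The Markov property from a single frame}

We say that $Y$ has \emph{unbounded variation in every direction} if $\ip{\xi}{Y}$ has unbounded variation for every $\xi\neq0$. Equivalently,
\begin{equation}\label{eq:IV}
a\xi\ne0\quad\text{or}\quad\int_{|z|<1}|\ip{\xi}{z}|\,\nu(\dd z)=\infty,\qquad\text{for every }\xi\ne0.
\end{equation}

\begin{thm}\label{thm:one}
Let $X$ be the development of a L\'evy process $Y$ from one frame $u\in P$. Suppose that $X$ has the Markov property in its own filtration $\F^X_t=\sigma(X_s:s\le t)$, and that one of the following holds:
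\begin{enumerate}[\upshape(a)]
\item $Y$ satisfies \eqref{eq:IV}, and $X$ has a time-homogeneous transition function $(T_s)$ such that $T_sf$ is continuous on $M$ for all $s>0$ and $f\in C_c^\infty(M)$;
\item the matrix $a$ is invertible.
\end{enumerate}
Then $Y$ is projectable, the connection is metric, and $X$ is a L\'evy process on $M$.
\end{thm}

In case (b) we assume neither time-homogeneity nor any regularity of the transition probabilities, and $\nu$ and $b$ are arbitrary.

\section{Examples}\label{sec:examples}

We use two facts from Section~\ref{sec:prelim}. The law of the development from $v$ determines $L_v$. In turn, $L_v$ determines the tensor $vav^\top$ and the \emph{jump kernel} $K_v$, which is the restriction of $(e_v)_*\nu$ to $M\setminus\{\pi v\}$.

\subsection{Spheres}

On the unit sphere of dimension $d\ge2$ we have $G=\SO(d)$. Let $Y=B+zN$, where $B$ is a standard Brownian motion, $N$ is an independent unit-rate Poisson process, and $|z|$ is half the length of a great circle. This process is not invariant. It is projectable, with $Lf(p)=\frac12\Delta f(p)+f(-p)-f(p)$. So in Theorems~\ref{thm:log}(i) and~\ref{thm:one} the given driver may have to be replaced by another.

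\subsection{A Markov development with no invariant driver}\label{sec:sol}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$ and corresponding eigencoordinates $x_+$ and $x_-$. Let $q\colon\R^2\times\R\to M$ be the quotient by the maps
\[
(x,y)\mapsto(A^nx+k,\,y+n),\qquad k\in\Z^2,\ n\in\Z.
\]
The compact manifold $M$ inherits a complete flat connection, the Levi-Civita connection of the Lorentzian metric $\dd x_+\dd x_-+\dd y^2$. The differentials of $q$ form a holonomy bundle, and $G$ is generated by $\operatorname{diag}(A,1)$. Thus the connection is not metric. The developments of $Y$ are the processes $q((x,y)+Y)$, and $\zeta=\infty$.

We use a homoclinic orbit of the toral automorphism $A$ (cf.\ \cite{LS}). Write $(1,0)=z_+-z_-$ with $Az_\pm=\lambda^{\pm1}z_\pm$. Then $z_+,z_-$ form a basis of $\R^2$, and $A^nz_+\equiv A^nz_-$ modulo $\Z^2$ for all $n\in\Z$. Fix $\kappa>0$, and let $Z$ be the L\'evy process on $\R^2$ which is the sum of its jumps and has L\'evy measure
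\[
\kappa\sum_{n<0}\delta_{A^nz_+}+\kappa\sum_{n\ge0}\delta_{A^nz_-}.
\]
This measure integrates $|z|$. Its image in $\R^2/\Z^2$ is $\kappa\sum_{n\in\Z}\delta_{A^nz_-}$, which is $A$-invariant. Hence $Z$ and $AZ$ have the same law modulo $\Z^2$.

Let $Y=(Z,B)$, with $B$ an independent real Brownian motion. As processes,
\[
q(Ax+Z,\,y+1+B)\overset{\mathrm{law}}{=}q(Ax+AZ,\,y+1+B)=q(x+Z,\,y+B).
\]
So the law of a development depends only on its starting point. By Corollary~\ref{cor:iff}, $Y$ is projectable and its developments are strong Markov. Every $\xi\neq0$ with $a\xi=0$ satisfies
\[
\liminf_{\eps\downarrow0}\frac{\nu\{z:|\ip{\xi}{z}|>\eps\}}{\log(1/\eps)}\ge\frac{\kappa}{\log\lambda},
\]
and $\kappa$ is arbitrary. Thus \eqref{eq:log} is sharp.

The development from $q(0)$ is not a L\'evy process on $M$. Indeed, a $G$-invariant L\'evy measure gives $\{|x_\pm|>\eps\}$ the same mass as $\{|x_\pm|>\lambda^n\eps\}$, and this mass tends to $0$ as $n\to\infty$. The measure is therefore carried by the $y$-axis, and its jump kernel at $q(0)$ is carried by the circle $q(\{0\}\times\R)$. Our kernel charges $q(z_-,0)$, which is off this circle because $z_-\notin\Z^2$.

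\subsection{The hypotheses of Theorem~\ref{thm:one}(a)}

\subsubsection{Unbounded variation}
Give $\R^2$ a non-flat Riemannian metric which is Euclidean outside a compact subset of $\{y<0\}$. Then $G=\SO(2)$. Let $Y=(B,Z)$, with $Z$ any subordinator independent of the Brownian motion $B$. The development from the standard frame at the origin is $Y$ itself, which is Feller. It is not a L\'evy process on $M$, because $a=\operatorname{diag}(1,0)$ is not rotation invariant. So one direction of bounded variation, however active, can defeat the conclusion.

\subsubsection{Continuity}
Let $M$ be the flat M\"obius strip, the quotient of $\R^2$ by $(x,y)\mapsto(-x,y+1)$. We use a lacunary L\'evy measure in the style of Orey \cite{Ore}. Put $k_n=3^{3^n}$, and let $Z$ be the symmetric pure-jump L\'evy process that makes each of the jumps $\pm2/k_n$ at rate $k_n$. With $B$ an independent Brownian motion, $Y_t=(B_t+t,Z_t)$ satisfies \eqref{eq:IV}. Let $X$ be its development from the standard frame at the origin.

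The group $\Lambda=\{y:\operatorname{dist}(k_ny,2\Z)\to0\}$ contains $2\Z$ and no odd integer. Jumps of index at most $n$ contribute an even integer to $k_nZ_t$, and the others contribute a centred variable of variance $O(t/k_n)$. Hence $Z_t\in\Lambda$ a.s.\ for each $t$. It follows that $Y_t$ modulo $\{0\}\times2\Z$, and so $U_t$, is a.s.\ a fixed Borel function of $X_t$. Therefore $X$ is a time-homogeneous Markov process.

If $X$ were a L\'evy process on $M$, its distance $|B_t+t|$ from the core circle would have the law of the modulus of a symmetric infinitely divisible variable. That variable would have characteristic function $e^{-t\theta^2/2}\cos(t\theta)$. This is impossible, since the function has zeros.

\section{Proofs}\label{sec:proofs}

\subsection{Horizontal lifts and small times}\label{sec:prelim}

The map $\xi\mapsto(p,\Exp_p\xi)$, $\xi\in T_pM$, is a diffeomorphism from a neighbourhood of the zero section onto a neighbourhood of the diagonal. Fix an auxiliary Riemannian metric $\|\cdot\|$ such that the first neighbourhood contains $\{\|\xi\|\le1\}$. Call $\xi$ \emph{short} if $\|\xi\|<1$, and \emph{long} otherwise. Since $TM$ is $\sigma$-compact, there is a Borel choice of $\ell(p,p')\in T_pM$ with $\Exp_p\ell(p,p')=p'$ whenever $p'\in\Exp_p(T_pM)$. We choose the short vector whenever there is one.

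We use the following form of \cite[Thm.~2.19]{MM}, obtained by applying that theorem to stopped processes.

\begin{thm}[Mijatovi\'c--Mramor]\label{thm:lift}
Let $X$ be an $M$-valued semimartingale on a predictable interval $[0,\tau)$. Let $\xi_s\in T_{X_{s-}}M$ be an optional process with $X_s=\Exp_{X_{s-}}\xi_s$ and $\sum_{s\le t}\|\xi_s\|^2<\infty$ for $t<\tau$. Given $U_0\in P$ above $X_0$, there is a unique pair of semimartingales $(U,W)$ on $[0,\tau)$, with values in $P\times\R^d$, such that
\[
\dd U=H_i(U_-)\diamond\dd W^i,\qquad W_0=0,\qquad\pi(U)=X,\qquad U_{s-}\Delta W_s=\xi_s.
\]
\end{thm}

We call $(U,W)$ the \emph{lift with jump data $\xi$}. Over a compact set, the length of a short vector is comparable to the size of the jump it produces. So the summability condition holds as soon as the times with $\xi_s$ long are locally finite. In particular it holds for $\xi_s=\ell(X_{s-},X_s)$, provided that all jumps of $X$ are along geodesics.

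\begin{lemma}\label{lem:small}
For $f\in C_c^\infty(M)$ put $h_s(v):=s^{-1}\big(\E_vf(X_s)-f(\pi v)\big)$. Then $h_s(v)\to L_vf$ as $s\downarrow0$, locally uniformly in $v\in F(M)$.
\end{lemma}

\begin{proof}
Let $C\subseteq F(M)$ be compact and $R>1$. Take $\psi\in C_c^\infty(F(M))$ with $0\le\psi\le1$ and $\psi=1$ near $\{\exp(H_z)(v):v\in C,\ |z|\le R\}$. Let $T$ be the exit time of $U$ from a relatively compact open set containing the support of $\psi$. For bounded smooth $F$ the function $\mathscr L_UF$ is continuous, so Dynkin's formula gives
\[
s^{-1}\big(\E_vF(U_{s\wedge T})-F(v)\big)\to\mathscr L_UF(v)\quad\text{uniformly on }C.
\]
Taking $F=1-\psi$ gives $\limsup_{s\downarrow0}s^{-1}\sup_{v\in C}\PP_v(T\le s)\le\nu\{|z|>R\}$. Now take $F=f\circ\pi$ and let $R\to\infty$.
\end{proof}

If $f$ vanishes near $\pi v$, then $L_vf=\int f\,\dd K_v$. Applying $L_v$ to quadratic monomials centred at $\pi v$, cut off outside shrinking balls, recovers $vav^\top$. Hence, for projectable $Y$,
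\begin{equation}\label{eq:conseq}
gag^\top=a\quad(g\in G),\qquad K(\pi v,\cdot):=K_v\text{ is well defined for }v\in P.
\end{equation}
The measure $K(p,\cdot)$ is finite outside each neighbourhood of $p$.

\subsection{Proofs of Theorem~\ref{thm:char} and Corollary~\ref{cor:iff}}

\begin{lemma}\label{lem:noexp}
If $Y$ is projectable, then \eqref{eq:T} implies \eqref{eq:E}.
\end{lemma}

\begin{proof}
Let $X$ be a development, let $\zeta_k$ announce $\zeta$, and put $T:=n\wedge\zeta\wedge\inf\{t:X_t\notin M_n\}$. We must show that $T<\zeta$.

For $f\in C_c^\infty(M)$, the function $Lf$ is bounded on $M_n$. So the martingales $f(X)-\int Lf(X_s)\,\dd s$, stopped at $T\wedge\zeta_k$, are bounded uniformly in $k$. By martingale convergence, $X_{\zeta-}$ exists on $\{T=\zeta\}$. If we use this limit as the terminal value there, then $X$ stopped at $T$ is a semimartingale on $[0,\infty)$.

Give it the jump data $U_{s-}\Delta Y_s$ for $s\le T$, $s<\zeta$, and zero at other times. The frames of $P$ above $\overline{M_n}$ have the form $wg$, with $g\in G$ and $w$ in a fixed compact set. By \eqref{eq:T}, long vectors therefore occur at a bounded rate, and there are finitely many of them. Theorem~\ref{thm:lift} gives a lift on $[0,\infty)$, which equals $U$ before $T$ by uniqueness. Thus $U$ stays in a compact set before $T$, and $T<\zeta$.
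\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Step 1: jump data for a given frame.}
By the martingale problem, $X$ is a semimartingale on $[0,\tau)$, and its jumps, recorded by their endpoints, have compensator $\dd s\,K(X_{s-},\dd y)$ (cf.\ \cite[Thm.~II.2.42]{JS}). Disintegrate $\nu$ along $e_v$, measurably in $v$ \cite[Ch.~1]{Kal}. This gives a Borel map $k\colon P\times M\times[0,1]\to\R^d$ such that, under $K(\pi v,\dd y)\,\dd\theta$,
\[
e_v(k(v,y,\theta))=y\ \text{ a.e.},\qquad k(v,\cdot,\cdot)\text{ has image measure }\nu|_{\{e_v\ne\pi v\}}.
\]
Extend the space by attaching an independent uniform mark $\theta_s$ to each jump of $X$, revealed at the time of the jump, as in \cite[\S4]{CJ}. Add two further independent L\'evy processes $Y'$ and $Y''$ with triplet $(a,\nu,b)$. This extension preserves martingales, and the marked jumps have compensator $\dd s\,K(X_{s-},\dd y)\,\dd\theta$. Almost surely, $X$ and $Y'$ have no common jumps. For $v\in P$ above $X_{s-}$ put
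\[
Z_s(v):=\begin{cases}k(v,X_s,\theta_s),&X_s\ne X_{s-},\\
\Delta Y'_s\,\ind_{\{e_v(\Delta Y'_s)=\pi v\}},&X_s=X_{s-}.\end{cases}
\]
For every predictable $P$-valued process $V$ above $X_-$ we then have, on $[0,\tau)$,
\begin{equation}\label{eq:marks}
e_{V_s}(Z_s(V_s))=X_s,\quad\text{and the non-zero values $Z_s(V_s)$ have compensator }\dd s\,\nu(\dd z).
\end{equation}

\emph{Step 2: a lift consistent with its own jump data.}
Let $(U^0,W^0)$ be the lift from $U_0$ with data $\xi^0_s=\ell(X_{s-},X_s)$, and put $\sigma_0=0$. Given $\xi^j$, its lift $(U^j,W^j)$ and $\sigma_j$, let $\sigma_{j+1}$ be the first $s\in(\sigma_j,\tau)$ at which $U^j_{s-}Z_s(U^j_{s-})$ is long, or $\tau$ if there is none. Such times are locally finite in $[0,\tau)$, by \eqref{eq:marks} and the local boundedness of $v\mapsto\nu\{\|vz\|\ge1\}$. Define $\xi^{j+1}$ by replacing the value of $\xi^j$ at $\sigma_{j+1}$, if $\sigma_{j+1}<\tau$, with this long vector. By uniqueness, the new lift agrees with the old one before $\sigma_{j+1}$.

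For $\sigma_j<s<\sigma_{j+1}$, the vector $U^j_{s-}Z_s(U^j_{s-})$ is short and leads to $X_s$, so it equals $\xi^0_s=\xi^j_s$. The lifts therefore patch together to a lift $(U,W)$ on $[0,\sigma)$, where $\sigma:=\lim\sigma_j$, and
\[
\Delta W_s=Z_s(U_{s-})\qquad(s<\sigma).
\]
The times $S_j:=\sigma_j\wedge\tau_j$ announce $\sigma$.

\emph{Step 3: the characteristics of $W$.}
By \eqref{eq:marks}, the third characteristic of $W$ is $\dd s\,\nu(\dd z)$. Let $B$ and $C$ be the first two. Expand $f(X)=f(\pi(U))$ by the Marcus formula and compare with the martingale problem, using $Lf(X_{s-})=L_{U_{s-}}f$. Uniqueness of the canonical decomposition gives
\[
\partial_if_{U_{s-}}(0)\,(\dd B^i_s-b^i\,\dd s)+\tfrac12\partial_i\partial_jf_{U_{s-}}(0)\,(\dd C^{ij}_s-a^{ij}\,\dd s)=0\quad\text{on }[0,\sigma).
\]
Apply this to countably many $f$ whose $2$-jets span all $2$-jets at every point of $M$. Since $e_v$ is a local diffeomorphism at $0$, we obtain $B_s=bs$ and $C_s=as$.

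The processes $Y^{(j)}_t:=W_{t\wedge S_j}+Y''_t-Y''_{t\wedge S_j}$ are thus L\'evy processes of the extended filtration, with triplet $(a,\nu,b)$ \cite[Ch.~II, \S4]{JS}. For $l>j$,
\[
Y^{(l)}-Y^{(j)}=\int\ind_{(S_j,S_l]}\,\dd(Y^{(l)}-Y''),
\]
and the length of $(S_j,S_l]\cap[0,t]$ tends to $0$ as $j,l\to\infty$. By the L\'evy--It\^o decomposition, $Y^{(j)}$ converges locally uniformly in probability. The limit $Y$ is a L\'evy process of the extended filtration with the same triplet, and $Y=W$ on $[0,\sigma)$.

\emph{Step 4: lifetimes.}
On $[0,\sigma)$, $U$ is the solution of \eqref{eq:sde}, so $\sigma\le\zeta$. Suppose that $\sigma<\zeta$. Then $U$ and $X$ stay in compact sets before $\sigma$, so $\sigma<\tau$ and the $\sigma_j$ increase strictly. Each vector $U_{\sigma_j-}\Delta Y_{\sigma_j}$, $j\ge1$, is long. Hence $Y$ has infinitely many jumps bounded away from zero in a bounded interval, which is impossible. Therefore $\zeta=\sigma\le\tau$.

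On $\{\zeta<\tau\}$, $X$ stays in a compact set before $\zeta$, so \eqref{eq:E} makes this event null. Lemma~\ref{lem:noexp} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $Y$ is projectable and \eqref{eq:E} holds, each development solves the martingale problem. By Theorem~\ref{thm:char}, each solution is the development from any prescribed frame of $P$ above its starting point. This gives uniqueness in law and independence of the frame. The strong Markov property then passes from $U$ to $X$.

Conversely, suppose that the law depends only on $\pi v$. Then $Y$ is projectable by Lemma~\ref{lem:small}. Also $\PP_v(\zeta>t)$ depends only on $\pi v$. Since a compact subset of $P$ projects onto $\overline{M_n}$, there is $t>0$ such that this probability is at least $1/2$ for all $v\in P$ above $M_n$. Let $\zeta_k$ announce $\zeta$, and put $A_k:=\{\zeta_k\le n,\ X_s\in M_n\text{ for all }s\le\zeta_k\}$. The strong Markov property of $U$ gives
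\[
\PP_v(A_k)\le2\,\PP_v(\zeta_k\le n,\ \zeta>\zeta_k+t)\longrightarrow0\qquad(k\to\infty).
\]
As $n$ is arbitrary, \eqref{eq:E} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

Let $\overline G$ be the closure of $G$ in $\GL(d)$.

\begin{proof}[Proof of \textup{(i)}]
By \eqref{eq:equiv} we may assume that $\overline G\subseteq\OO(d)$. Formula \eqref{eq:gen} for the triplet $(gag^\top,g_*\nu,gb)$ at $v$ equals $L_{vg}f$. By projectability and continuity, this is $Lf(\pi v)$ for all $v\in P$ and $g\in\overline G$. Averaging these triplets over the Haar measure of $\overline G$ gives an invariant triplet with the same operator. Apply Theorem~\ref{thm:char} to it. The conclusion covers the developments of $Y$, which solve the martingale problem by Lemma~\ref{lem:noexp}.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Fix $v\in P$ and $r>0$ such that $e_v$ is injective on $\{|z|\le r\}$. For $c\in(0,1)$ let $R_c:=\{cr<|z|<r\}$. Since $e_{vg}(z)=e_v(gz)$, \eqref{eq:conseq} gives
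\begin{equation}\label{eq:annulus}
\nu(g^{-1}R_c)\le K\big(\pi v,e_v(\overline{R_c})\big)<\infty
\end{equation}
for $g\in G$. By Fatou's lemma the same bound holds for $g\in\overline G$.

We claim that there are $\xi\ne0$, constants $C,\vartheta>1$, and sets $F_k\subseteq\overline G$ of at most $d$ elements, such that $m_k(z):=\max_{g\in F_k}|gz|$ satisfies
\begin{equation}\label{eq:mk}
m_0(z)\le C|z|,\qquad m_{k+1}(z)\le Cm_k(z),\qquad m_k(z)\ge\vartheta^k|\ip{\xi}{z}|.
\end{equation}
As $\overline G$ is not compact, Lemma~\ref{lem:group} gives $g\in\overline G$ such that $\{g^n:n\in\Z\}$ is unbounded. If $g$ has an eigenvalue off the unit circle, we may invert $g$ if necessary and assume that its modulus $\vartheta$ exceeds $1$. Take $F_k=\{g^k\}$, and let $\xi$ be a non-zero real or imaginary part of a corresponding unit eigenvector of $g^\top$.

Otherwise $g=se^N$, where $s$ has bounded positive and negative powers, and $N\neq0$ is nilpotent and commutes with $s$. Take $F_k=\{g^{j2^k}:0\le j<d\}$. The map $t\mapsto e^{t2^kN}z$ is a polynomial of degree less than $d$, and all norms on such polynomials are equivalent. Hence $m_k(z)$ is comparable to $\max_{0\le i<d}2^{ki}|N^iz|$, uniformly in $k$ and $z$. So \eqref{eq:mk} holds with $\vartheta=2$ and a small non-zero $\xi$ in the range of $N^\top$. This proves the claim.

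Let $|z|<r/C^2$ and $|\ip{\xi}{z}|>\eps$. By \eqref{eq:mk}, the first $k$ with $m_k(z)\ge r/C$ is $O(\log(1/\eps))$, uniformly in $z$, and it satisfies $m_k(z)<r$. Thus all such $z$ are covered by $O(\log(1/\eps))$ sets of the form $g^{-1}R_{1/(2C)}$ with $g\in\overline G$. The estimate in \eqref{eq:log} now follows from \eqref{eq:annulus}, because $\nu\{|z|\ge r/C^2\}<\infty$.

Finally, $gag^\top=a$ on $\overline G$, so $m_k(z)$ is bounded in $k$ for $z$ in the range of $a$. By \eqref{eq:mk}, $\xi$ is orthogonal to this range. Hence $a\xi=0$.
\end{proof}

\subsection{What the germ of a L\'evy path determines}

A \emph{germ event} is a Borel set of c\`adl\`ag paths in $\R^d$, started at $0$, such that membership depends only on an arbitrarily short initial piece of the path.

\begin{prop}\label{prop:germ}
Assume \eqref{eq:IV}. There are a compact group $\Gamma\subseteq\GL(d)$ and a germ event $\mathcal A$ such that
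\begin{equation}\label{eq:test}
\PP(Y\in\mathcal A)=1,\qquad\PP(gY\in\mathcal A)=0\quad\text{for all }g\in\GL(d)\setminus\Gamma.
\end{equation}
Moreover, choose coordinates in which $\Gamma\subseteq\OO(d)$, and let $z_\xi$ be the orthogonal projection of $z$ onto the span of $\Gamma\xi$. Then, with the convention $0/0=0$,
\begin{equation}\label{eq:strongIV}
\int_{|z|<1}\frac{\ip{\xi}{z}^2}{|z_\xi|}\,\nu(\dd z)=\infty\qquad\text{whenever }\xi\ne0\text{ and }a\xi=0.
\end{equation}
\end{prop}

\begin{proof}
Removing large jumps does not change the germ, so assume that all jumps of $Y$ are smaller than $1$. Call a closed subgroup $\Gamma$ \emph{testable} if \eqref{eq:test} holds for some germ event. The group $\GL(d)$ is testable, and so is any countable intersection of testable groups. By the Lindel\"of property there is a smallest testable group $\Gamma$. Its minimality has the following consequence.
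\begin{quote}
$(*)$ Let $\Gamma$ act continuously on a separable metric space. Let $S_n$ be Borel maps into that space, depending on the path on $[0,1/n]$, with $S_n(gy)=gS_n(y)$ for $g\in\Gamma$. If a subsequence of $S_n(Y)$ converges in probability to a deterministic point $x$, then $\Gamma$ fixes $x$.
\end{quote}
Indeed, along a further subsequence the convergence is almost sure. Intersecting $\mathcal A$ with the germ event that this subsequence converges to $x$ shows that the stabilizer of $x$ in $\Gamma$ is testable.

Let $\Delta_1,\dots,\Delta_{k_n}$ be the increments of $Y$ over the partition of $[0,1/n]$ into $k_n$ equal parts. Put
\[
\widehat\rho_n(\eta):=\sum_i|\ip{\eta}{\Delta_i}|,\qquad\rho_n(\eta):=\E\widehat\rho_n(\eta).
\]
As $k_n$ runs through the powers of $2$, $\rho_n(\eta)$ increases to infinity for each $\eta\neq0$, by \eqref{eq:IV}. By compactness of the unit sphere we can fix $k_n$ so that $\rho_n(\eta)\ge n|\eta|$ for all $\eta$. On the other hand, $\sum_i\E|\Delta_i|^2=O(1/n)$. Symmetrization and the contraction principle \cite[Thm.~4.12]{LT} give
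\begin{equation}\label{eq:unif}
\E\sup_{|\eta|\le1}|\widehat\rho_n(\eta)-\rho_n(\eta)|\le4\Big(\sum_i\E|\Delta_i|^2\Big)^{1/2}\longrightarrow0.
\end{equation}
Let $E\subseteq\R^d$ be a minimal non-zero subspace invariant under $\Gamma^\top=\{g^\top:g\in\Gamma\}$.

\emph{Step 1: the action on $E$ is bounded.}
Let $c_n\ge n$ be the minimum of $\rho_n$ on the unit sphere of $E$. The sets $B_n:=\{\eta\in E:\rho_n(\eta)\le c_n\}$ lie in the unit ball and meet the unit sphere. A subsequence converges in the Hausdorff metric to a compact set $B\ne\{0\}$. Put $\widehat B_n:=\{\eta\in E:\widehat\rho_n(\eta)\le c_n\}$, replaced by $\{0\}$ if it is unbounded. By \eqref{eq:unif}, $\widehat B_n\to B$ in probability along the same subsequence. Replacing the path $y$ by $gy$ replaces $\widehat B_n$ by $(g^\top)^{-1}\widehat B_n$. So $B$ is invariant by $(*)$. It spans $E$ by minimality, and hence the action on $E$ is bounded.

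\emph{Step 2: $E$ has an invariant complement.}
Let $\varpi\colon\R^d\to E':=\R^d/E^\perp$ be the quotient map. The action of $\Gamma$ on $E'$ is dual to that on $E$. It is therefore irreducible and preserves an inner product, which we now use on $E'$. Define linear maps $E'\to\R^d$ by
\[
\widehat J_nx:=\sum_i\frac{\ip{\varpi\Delta_i}{x}}{|\varpi\Delta_i|}\,\Delta_i,\qquad J_n:=\E\widehat J_n.
\]
The statistic $\widehat J_n$ is equivariant for the natural action on $\operatorname{Hom}(E',\R^d)$, and $\widehat J_n-J_n\to0$ in $L^2$. Let $I_n$ be the orthogonal projection of $J_n$ onto the subspace of $\Gamma$-fixed maps, for any fixed inner product, and put $d_n:=|J_n-I_n|$.

The sequence $d_n$ is bounded. Otherwise, along a subsequence, the equivariant statistics $(\widehat J_n-I_n)/d_n$ would converge to a unit vector orthogonal to the fixed subspace, contradicting $(*)$. Since $\tr(\varpi J_n)=\sum_i\E|\varpi\Delta_i|\to\infty$, it follows that $\varpi I_n\neq0$ for large $n$. By Schur's lemma $\varpi I_n$ is invertible. So $I_nE'$ is a $\Gamma$-invariant complement of $E^\perp$, and its annihilator is a $\Gamma^\top$-invariant complement of $E$.

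Steps 1 and 2 apply to every minimal invariant subspace. By induction, $\R^d$ is a direct sum of subspaces on which $\Gamma^\top$ is bounded. Hence the closed group $\Gamma$ is compact.

\emph{Step 3: proof of \eqref{eq:strongIV}.}
Let $\Gamma\subseteq\OO(d)$, $\xi\ne0$ and $a\xi=0$. By \eqref{eq:IV} there are $\eps_n>0$ such that $\gamma_n:=n^{-1}\int_{\eps_n<|z|<1}|z_\xi|\,\nu(\dd z)\to\infty$. The statistics
\[
\frac1{\gamma_n}\sum_{s\le1/n}\frac{(\Delta Y_s)_\xi\,(\Delta Y_s)_\xi^\top}{|(\Delta Y_s)_\xi|}\,\ind_{\{\eps_n<|\Delta Y_s|<1\}}
\]
are equivariant under conjugation. Their variances tend to $0$ and their means have trace $1$. Let $\Sigma$ be a limit point of the means. It is non-zero and positive semidefinite, its range lies in the span of $\Gamma\xi$, and it commutes with $\Gamma$ by $(*)$. If $\Sigma\xi=0$, then $\Sigma$ would vanish on that span and hence be zero. So $\ip{\xi}{\Sigma\xi}>0$, which gives \eqref{eq:strongIV}.
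\end{proof}

\subsection{Steering the frame by reweighting its projection}

\begin{prop}\label{prop:steer}
Assume \eqref{eq:IV}, and let $U$ start from $u\in P$. Let $V\subseteq F(M)$ be an open set that meets $P$, and let $\eps>0$. For every sufficiently small $t>0$ there is a probability measure $\Q\ll\PP_u$, with $\F^X_t$-measurable density, such that $\Q(U_t\in V)>1-\eps$.
\end{prop}

\begin{proof}
Take $\Gamma\subseteq\OO(d)$ and $\mathcal A$ from Proposition~\ref{prop:germ}. Some horizontal curve $\gamma\colon[0,1]\to P$ leads from $u$ into $V$. Write $\dot\gamma_s=H_{c(s)}(\gamma_s)$. By approximation we may assume that $c$ is a step function. Let $O\subseteq F(M)$ be a relatively compact open neighbourhood of the curve. Choose $r\in(0,1)$ such that $wz$ is short whenever $w\in\overline O$ and $|z|<r$.

Call a jump of $Y$ \emph{big} if its size is at least $r$. Let $N$ count the big jumps and let $\lambda$ be its rate. Let $Y^0$ be $Y$ with its big jumps removed, and put $b^0:=\E Y^0_1$.

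\emph{Step 1: the tilt.}
A \emph{profile} is a bounded Borel map $\chi\colon\R^d\to\R^d$ with the following properties: $\chi(gz)=\chi(z)$ for $g\in\Gamma$; $\chi$ equals a constant $\theta$ near $0$; and $\phi(z):=\ip{\chi(z)}{z}$ satisfies $|\phi|\le1/2$. Put
\[
D(\chi):=a\theta+\int_{|z|<r}z\,\phi(z)\,\nu(\dd z),\qquad m(\chi):=b^0\theta^\top+\int_{|z|<r}z\,(\chi(z)-\theta)^\top\nu(\dd z).
\]
The vector $D$ will be the drift produced by the tilt, and the matrix $m$ will control the weight given to hidden changes of frame.

The pairs $(D(\chi),m(\chi))$ form a symmetric convex set $\mathcal C$ in a finite-dimensional space. For a unit vector $\xi$, the profile $\chi(z)=\xi/(2\max(|z_\xi|,\delta))$ gives
\[
\ip{\xi}{D(\chi)}=\frac{\ip{\xi}{a\xi}}{2\delta}+\int_{|z|<r}\frac{\ip{\xi}{z}^2}{2\max(|z_\xi|,\delta)}\,\nu(\dd z)\longrightarrow\infty\qquad(\delta\downarrow0),
\]
by \eqref{eq:strongIV}. A symmetric convex set in finite dimension lies within bounded distance of a linear subspace that it contains, namely the recession cone of its closure. By the last display, this subspace of $\mathcal C$ projects onto the whole of $\R^d$. Hence every $x\in\R^d$ equals $D(\chi)$ for some profile with $|m(\chi)|\le C_0|x|$, where $C_0$ does not depend on $x$.

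For each $t>0$ we can thus choose profiles $\chi_s$, piecewise constant in $s\in[0,t]$, such that
\begin{equation}\label{eq:tilt}
D(\chi_s)=c(s/t)/t,\qquad|\tr(g\,m(\chi_s))|\le C/t\quad(g\in\Gamma),
\end{equation}
with $C$ independent of $t$. For a semimartingale $y$ put
\[
S(y):=\int\ip{\theta_s}{\dd y_s}+\sum_s\big(\phi_s(\Delta y_s)-\ip{\theta_s}{\Delta y_s}\big).
\]
Its jumps are $\phi_s(\Delta y_s)\in[-\frac12,\frac12]$, so its stochastic exponential $\mathcal E(S(y))$ is positive.

Let $\widetilde g$ be predictable with values in $\Gamma$. Since $\phi_s(gz)=\ip{\chi_s(z)}{gz}$ for $g\in\Gamma$, we have
\begin{equation}\label{eq:drift}
S\Big(\int\widetilde g_s\,\dd Y^0_s\Big)=\Xi+\int\tr\big(\widetilde g_s\,m(\chi_s)\big)\,\dd s,
\end{equation}
where $\Xi$ is a martingale with bounded predictable bracket on $[0,t]$. So $\mathcal E(\Xi)$ is a martingale. It has no jumps in common with $N$. By Girsanov's theorem, $N$ is still a Poisson process of rate $\lambda$ under the measure with density $\mathcal E(\Xi)_t$.

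\emph{Step 2: an observable weight.}
Let $(\widehat U,\widehat Y)$ be the lift of $X$ from $u$, on $[0,\zeta)$, with jump data $\ell(X_{s-},X_s)$. On $\{t<\zeta\}$, its restriction to $[0,t]$ is a.s.\ a measurable function of $(X_s)_{s\le t}$. To see this, let $\zeta_k$ announce $\zeta$. By Stricker's theorem, $X$ stopped at $\zeta_k\wedge t$ is a semimartingale in its own filtration. Its lift is built in \cite[Sec.~4.3]{MM} from stochastic integrals against this process, and these are the same in both filtrations \cite[Ch.~II]{Pro}. This gives such a function on $\{t<\zeta_k\}$, and we let $k\to\infty$.

Let $A$ be the event that $t<\zeta$, that $\widehat U_s\in O$ for all $s\le t$, and that the germ of $\widehat Y_{s+\cdot}-\widehat Y_s$ lies in $\mathcal A$ for every rational $s\in[0,t)$. The weight
\[
R:=\ind_A\,\mathcal E(S(\widehat Y))_t
\]
has an $\F^X_t$-measurable version.

\emph{Step 3: paths with a big jump.}
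Write $U_s=\widehat U_sg_s$. The jump data of the two lifts differ only when $U_{s-}\Delta Y_s$ is long, and such times are locally finite in $[0,\zeta)$. Between them, $g_s$ is constant and $\dd\widehat Y=g_s\,\dd Y$, by \eqref{eq:equiv} and uniqueness of lifts. At a fixed time $s<\zeta$, the germ of $\widehat Y_{s+\cdot}-\widehat Y_s$ is therefore that of $g_s(Y_{s+\cdot}-Y_s)$, and the last factor is independent of the past.

By \eqref{eq:test} and Fubini's theorem, a.s.\ on $A$ we have $g_s\in\Gamma$ for all rational $s<t$, and hence for all $s<t$. By the choice of $r$, the vector $U_{s-}\Delta Y_s=\widehat U_{s-}g_{s-}\Delta Y_s$ is then short at every jump up to time $t$ that is not big.

Put $\widetilde g_s:=g_{s-}$ if $s<\zeta$ and $g_{s-}\in\Gamma$, and $\widetilde g_s:=I$ otherwise. On $A$, the processes $\widehat Y$ and $\int\widetilde g\,\dd Y^0$ differ on $[0,t]$ only by jumps at the big jump times. Each such jump multiplies the stochastic exponential by at most $3/2$. So \eqref{eq:tilt} and \eqref{eq:drift} give $R\le e^C(3/2)^{N_t}\mathcal E(\Xi)_t$. By the last observation of Step 1,
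\begin{equation}\label{eq:bad}
\E_u[R;\,N_t\ge1]\le e^C\,\E\big[(3/2)^{N_t};\,N_t\ge1\big]=O(t).
\end{equation}

\emph{Step 4: paths with no big jump.}
Let $U^0$ solve \eqref{eq:sde} from $u$ with driver $Y^0$, and let $A^0$ be the event that $U^0$ stays in $O$ on $[0,t]$. On $\{N_t=0\}$, each of the events $A$ and $A^0$ forces all the vectors $U_{s-}\Delta Y_s$, $s\le t$, to be short, so that $\widehat U=U=U^0$ and $\widehat Y=Y^0$ on $[0,t]$. By \eqref{eq:test}, the two events therefore coincide a.s.\ on $\{N_t=0\}$.

Let $\Q^0$ have density $\mathcal E(\Xi)_t$, where now $\Xi$ is the martingale in \eqref{eq:drift} for $\widetilde g\equiv I$. Put $\beta:=\int_0^t\tr m(\chi_s)\,\dd s\in[-C,C]$. Since $N$ and $Y^0$ are independent,
\begin{equation}\label{eq:good}
\E_u[R;\,N_t=0]\le e^{\beta-\lambda t},\qquad\E_u[R;\,N_t=0,\ U_t\in V]=e^{\beta-\lambda t}\,\Q^0(A^0,\ U^0_t\in V).
\end{equation}

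Under $\Q^0$, the process $Y^0$ has Gaussian covariance $a$, jump intensity $(1+\phi_s)\nu|_{\{|z|<r\}}$ and mean velocity $b^0+D(\chi_s)$ \cite[Thm.~III.3.24]{JS}. Hence, for $s\in[0,1]$, $Y^0_{ts}$ is the sum of $\int_0^sc(s')\,\dd s'+b^0ts$ and a martingale, and its expected quadratic variation is $O(t)$. Embed $F(M)$ in a Euclidean space. By the Marcus formula and Doob's inequality, up to and including the exit time from $O$,
\[
U^0_{ts}=u+\int_0^sH_{c(s')}(U^0_{ts'})\,\dd s'+o(1),
\]
where the error tends to $0$ uniformly in $s$, in $\Q^0$-probability, as $t\downarrow0$. By Gronwall's lemma, $U^0_{ts}$ stays uniformly close to $\gamma_s$ with $\Q^0$-probability tending to $1$. So $\Q^0(A^0,\ U^0_t\in V)\to1$.

By \eqref{eq:bad} and \eqref{eq:good}, the measure $\Q$ with density $R/\E_uR$ satisfies $\Q(U_t\in V)\to1$ as $t\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

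Condition \eqref{eq:IV} holds in both cases, and it is incompatible with \eqref{eq:log}. By Theorem~\ref{thm:log}, it is therefore enough to show that $Y$ is projectable.

Fix $f\in C_c^\infty(M)$, frames $v_1,v_2\in P$ above the same point $p$, and $\eta>0$. By Lemma~\ref{lem:small} there are $s>0$ and neighbourhoods $V_i$ of $v_i$ such that $|h_s-L_{v_i}f|<\eta$ on $V_i$. The function $h_s$ is bounded. By the Markov properties of $U$ and $X$, for each $t$ there is a bounded Borel function $F_t$ such that
\begin{equation}\label{eq:filter}
\E_u[h_s(U_t)\mid\F^X_t]=s^{-1}\,\E_u[f(X_{t+s})-f(X_t)\mid\F^X_t]=F_t(X_t).
\end{equation}
This identity remains true under any change of measure with $\F^X_t$-measurable density.

\emph{Case} (a). Here $F_t=F:=(T_sf-f)/s$ is continuous and does not depend on $t$. Apply Proposition~\ref{prop:steer} with $V$ shrinking to $v_i$ and $\eps\downarrow0$. Since $\E_\Q h_s(U_t)=\E_\Q F(X_t)$, we obtain $|F(p)-L_{v_i}f|\le\eta$. Hence $|L_{v_1}f-L_{v_2}f|\le2\eta$.

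\emph{Case} (b). Work in a chart around $p$. The Gaussian laws $\mathcal N(p,\delta\,v_iav_i^\top)$, $i=1,2$, have a common part of mass $\kappa>0$, which does not depend on $\delta$ or $\eta$. Choose first $\delta$ small, then small neighbourhoods of $v_1$ and $v_2$, and then $\eps$ small. Let $\Q_1$ and $\Q_2$ be given by Proposition~\ref{prop:steer} for these neighbourhoods, with the same $t$.

After time $t$, the process $U$ has its original dynamics under $\Q_i$. By Lemma~\ref{lem:gauss}, the choices can be made so that the $\Q_i$-law of $X_{t+\delta}$ is within $\kappa/4$ of $\mathcal N(p,\delta\,v_iav_i^\top)$ in total variation. They can also be made so that $U_{t+\delta}\in V_i$ with $\Q_i$-probability high enough to give
\[
\E_{\Q_i}|h_s(U_{t+\delta})-L_{v_i}f|\le2\eta.
\]
By \eqref{eq:filter} at time $t+\delta$ and Jensen's inequality, $\E_{\Q_i}|F_{t+\delta}(X_{t+\delta})-L_{v_i}f|\le2\eta$. The two laws of $X_{t+\delta}$ have a common part of mass at least $\kappa/2$. Integrating the triangle inequality over this common part gives $(\kappa/2)\,|L_{v_1}f-L_{v_2}f|\le4\eta$.

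In both cases $\eta$ is arbitrary, so $L_{v_1}f=L_{v_2}f$. \qed

\appendix
\section{Two auxiliary lemmas}\label{app}

The first lemma is a known fact about linear groups. We include a proof for completeness.

\begin{lemma}\label{lem:group}
A closed subgroup $\Gamma\subseteq\GL(d)$ is compact if each of its cyclic subgroups is bounded.
\end{lemma}

\begin{proof}
A non-compact connected Lie group contains a closed copy of $\R$, by the Malcev--Iwasawa theorem. So the identity component $\Gamma_0$ is compact, and the discrete group $\Gamma/\Gamma_0$ is a torsion group.

Consider the polynomials of degree at most $m$ on $\R^{d\times d}$ that are invariant under left multiplication by $\Gamma_0$. The group $\Gamma$ acts linearly on them. For large $m$ they separate the $\Gamma_0$-orbits, so the kernel of this action is $\Gamma_0$. Thus $\Gamma/\Gamma_0$ is a linear torsion group, and by Schur's theorem its finitely generated subgroups are finite.

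Every finitely generated subgroup of $\Gamma$ is therefore relatively compact and preserves an inner product. Choose one whose space of invariant quadratic forms has the least dimension. Adding a generator cannot shrink this space, so the whole of $\Gamma$ preserves an inner product.
\end{proof}

The second lemma is proved by freezing the coefficients near the terminal time, an idea taken from Fournier and Printems \cite{FP}.

\begin{lemma}\label{lem:gauss}
Let $a$ be invertible, let $v\in F(M)$, and fix a chart around $\pi v$. As $\delta\downarrow0$, the total variation distance between the $\PP_w$-law of $X_\delta$ and $\mathcal N(\pi w,\delta\,waw^\top)$ tends to $0$, uniformly for $w$ near $v$.
\end{lemma}

\begin{proof}
Remove the jumps of $Y$ above a small fixed size, and call the result $Y^0$. Let $\sigma_s$ be the matrix of the frame driven by $Y^0$, stopped on leaving a small neighbourhood of $v$. Then $\sigma$ and $\sigma^{-1}$ are bounded, and $\E|\sigma_s-\sigma_{s'}|^2\le C|s-s'|$ for $s,s'\le1$. By the Marcus formula, outside an event of probability $O(\delta)$ we have $X_\delta=\widetilde X_\delta$, where
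\[
\widetilde X_s=\pi w+\int_0^s\sigma_{s'-}\,\dd Y^0_{s'}+R_s
\]
and the adapted remainder satisfies $R_0=0$ and $\E|R_s-R_{s'}|\le C|s-s'|$.

Put $\delta_k=2^{-k}\delta$, $t_k=\delta-\delta_k$ and $Z_k:=\widetilde X_{t_k}+\sigma_{t_k}(Y^0_\delta-Y^0_{t_k})$. Let $J$ be $Y^0$ minus its Brownian part. Condition on $J$ and on the past up to $t_{k+1}$. Then $Z_k$ and $Z_{k+1}$ are Gaussian, with covariances $\delta_{k+1}\sigma_{t_k}a\sigma_{t_k}^\top$ and $\delta_{k+1}\sigma_{t_{k+1}}a\sigma_{t_{k+1}}^\top$. Their means differ by
\[
\int_{t_k}^{t_{k+1}}(\sigma_{s-}-\sigma_{t_k})\,\dd Y^0_s+R_{t_{k+1}}-R_{t_k}+(\sigma_{t_{k+1}}-\sigma_{t_k})(J_\delta-J_{t_{k+1}}),
\]
which is $O(\delta_k)$ in $L^1$. The total variation distance between these Gaussian laws is at most a constant times the sum of $|\sigma_{t_{k+1}}-\sigma_{t_k}|$ and the difference of the means divided by $\sqrt{\delta_k}$. So the laws of $Z_k$ and $Z_{k+1}$ are within $C\sqrt{\delta_k}$ of each other.

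Since $Z_k\to\widetilde X_\delta$ in probability, the laws of $\widetilde X_\delta$ and $Z_0=\pi w+wY^0_\delta$ are within $C\sqrt\delta$. Finally, $J_\delta/\sqrt\delta\to0$ in probability, because $J$ has no Gaussian part. Conditioning on $J_\delta$ completes the proof.
\end{proof}

\begin{thebibliography}{KPP95}

\bibitem[AE00]{AE} D.~Applebaum and A.~Estrade, \emph{Isotropic L\'evy processes on Riemannian manifolds}, Ann. Probab. \textbf{28} (2000), 166--184.

\bibitem[App95]{App} D.~Applebaum, \emph{A horizontal L\'evy process on the bundle of orthonormal frames over a complete Riemannian manifold}, S\'eminaire de Probabilit\'es \textbf{29} (1995), 166--180.

\bibitem[Bil66]{Bil} P.~Billingsley, \emph{Convergence of types in $k$-space}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 175--179.

\bibitem[\c{C}J81]{CJ} E.~\c{C}inlar and J.~Jacod, \emph{Representation of semimartingale Markov processes in terms of Wiener processes and Poisson random measures}, Seminar on Stochastic Processes 1981, Birkh\"auser, 1981, 159--242.

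\bibitem[Dyn65]{Dyn} E.~B. Dynkin, \emph{Markov Processes, Vol.~1}, Springer, 1965.

\bibitem[FP10]{FP} N.~Fournier and J.~Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli \textbf{16} (2010), 343--360.

\bibitem[Hsu02]{Hsu} E.~P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem[JS03]{JS} J.~Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem[Kal17]{Kal} O.~Kallenberg, \emph{Random Measures, Theory and Applications}, Springer, 2017.

\bibitem[KPP95]{KPP} T.~G. Kurtz, \'E.~Pardoux and P.~Protter, \emph{Stratonovich stochastic differential equations driven by general semimartingales}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{31} (1995), 351--377.

\bibitem[LS99]{LS} D.~Lind and K.~Schmidt, \emph{Homoclinic points of algebraic $\Z^d$-actions}, J. Amer. Math. Soc. \textbf{12} (1999), 953--980.

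\bibitem[LT91]{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem[MM21]{MM} A.~Mijatovi\'c and V.~Mramor, \emph{L\'evy processes on smooth manifolds with a connection}, Electron. J. Probab. \textbf{26} (2021), no.~132, 1--39; arXiv:2012.11633.

\bibitem[Moh04]{Moh} A.~Mohari, \emph{Ergodicity of L\'evy flows}, Stochastic Process. Appl. \textbf{112} (2004), 245--259.

\bibitem[Oka21]{Oka} F.~Okazaki, \emph{Horizontal $\Delta$-semimartingales on orthonormal frame bundles}, arXiv:2105.04824.

\bibitem[Ore68]{Ore} S.~Orey, \emph{On continuity properties of infinitely divisible distribution functions}, Ann. Math. Statist. \textbf{39} (1968), 936--937.

\bibitem[PE92]{PE} M.~Pontier and A.~Estrade, \emph{Rel\`evement horizontal d'une semimartingale c\`adl\`ag}, S\'eminaire de Probabilit\'es \textbf{26} (1992), 127--145.

\bibitem[Pro04]{Pro} P.~Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

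\bibitem[RP81]{RP} L.~C.~G. Rogers and J.~W. Pitman, \emph{Markov functions}, Ann. Probab. \textbf{9} (1981), 573--582.

\bibitem[Sim00]{Sim} T.~Simon, \emph{Support theorem for jump processes}, Stochastic Process. Appl. \textbf{89} (2000), 1--30.

\end{thebibliography}
\end{document}
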